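\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{probl}[lemma]{Problem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\bbE{\mathbb{E}}
\newcommand\bbN{\mathbb{N}}
\newcommand\bbR{\mathbb{R}}
\newcommand\IR{(\mathrm{IR})}
\DeclareMathOperator\Law{Law}

\begin{document}
\title[Rigidity of independent functions]{An elementary proof of the rigidity
of independent functions in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric space $X$ has the $\IR$ property if $N$ normalized independent
mean zero functions can never be well approximated in $X$ by a subspace whose
dimension is a small fraction of $N$. Astashkin and Malykhin established this
property for spaces $X\supset L_2$ with a lower $2$-estimate whose associated
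space has the Kruglov property. We give a short self-contained proof of their
theorem, including its quantitative form. The theory of disjointification
inequalities, on which the original proof rests, is replaced by two
applications of the inequality $\prod(1+x_k)\le\exp\sum x_k$. A separate short
argument strengthens both of their theorems on the failure of $\IR$ and shows
that $L_{2,q}\notin\IR$ for $1\le q<2$.
\end{abstract}

\maketitle

\section{Introduction}

In many function spaces a sum of independent functions behaves like the sum of
their disjoint copies. For symmetric spaces this principle was developed by
W.~B.~Johnson and G.~Schechtman~\cite{JS}, M.~Sh.~Braverman~\cite{Brav}, and
S.~V.~Astashkin and F.~A.~Sukochev~\cite{AS08,AS10}; see also the
survey~\cite{A24}. This note concerns a recent application of it to
approximation theory.

The Kolmogorov $n$-width of a subset $K$ of a normed space $X$ is
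$$
d_n(K,X):=\inf_{\dim V\le n}\,\sup_{x\in K}\rho(x,V)_X,
$$
where $V$ runs over linear subspaces of $X$ and $\rho$ denotes the distance
($n$ need not be an integer). Following~\cite{AM}, for a symmetric space
(s.s.) $X$ on $[0,1]$ we write $X\in\IR$ if there is $\gamma\in(0,1)$ such that
$$
d_{\gamma N}(\{f_1,\dots,f_N\},X)\ge\gamma
$$
whenever $N\in\bbN$ and $f_1,\dots,f_N\in X$ are independent mean zero
functions of norm at least one. The remaining notions are explained in
Section~\ref{sec_prelim}.

It is known that $L_p\in\IR$ exactly when $1\le p\le2$ or $p=\infty$
\cite{M24,MR,AM}. The main result of S.~V.~Astashkin and Yu.~V.~Malykhin for
general spaces is the following theorem. We state it together with its
quantitative form; see \cite[Theorems 1 and 4(i)]{AM}.

\begin{theor}\label{th_rigid}
Suppose that an s.s. $X$ contains $L_2$ and satisfies a lower $2$-estimate,
and that $X'$ has the Kruglov property. Then $X\in\IR$. More precisely, there
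is $B=B(X)$ such that
\begin{equation}\label{rigid}
\Big(\frac1N\sum_{k=1}^N\rho(f_k,V)_X^2\Big)^{1/2}\ge B^{-1}(1-n/N)^{1/2}
\end{equation}
for all independent mean zero $f_1,\dots,f_N\in X$ with $\|f_k\|_X\ge1$ and
all subspaces $V\subset X$ with $\dim V\le n\le N$.
\end{theor}

Our goal is to prove this theorem by elementary means. The proof in~\cite{AM}
has an easy part and a hard part. The easy part, which we keep,
reduces~\eqref{rigid} to an upper $\ell_2$-bound for a biorthogonal system.
It develops the approach of~\cite{MR}, which originates in work of
E.~D.~Gluskin. The hard part is the bound itself. It is taken from
\cite[Theorem II.2.4]{Brav} (or \cite[Corollary 40]{ASZ}), and is presented
in~\cite{AM} as a consequence of the Johnson--Schechtman inequality for spaces
with the Kruglov property. That theory works with an auxiliary symmetric space
on the half-axis. It passes from independent sums to compound Poisson
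distributions through Prokhorov's inequality~\cite{Pr} for symmetrically
distributed summands, and then removes the symmetry assumption by further
reductions; see, for example, the proof of \cite[Theorem 1]{AS10}.

None of these tools is used below. We compare the sum directly with a single
compound Poisson variable (Lemma~\ref{lem_tail}). For this it is enough to
apply the inequality $\prod(1+x_k)\le\exp\sum x_k$ twice, first to measures
and then to numbers. Apart from this lemma, the proof needs only basic
textbook properties of symmetric spaces.

The negative results of~\cite{AM} also admit a short treatment.

\begin{theor}\label{th_nec}
Let $X\in\IR$ and $X\ne L_\infty$. Then $X\supset L_2$, and there is $c>0$
such that any pairwise disjoint $x_1,\dots,x_N\in X$ satisfy
\begin{equation}\label{equal}
\Big\|\sum_{k=1}^Nx_k\Big\|_X\ge cN^{1/2}\min_k\|x_k\|_X.
\end{equation}
\end{theor}

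This statement contains Theorems 2 and 3 of~\cite{AM} and settles two problems
posed there. In particular, the Lorentz spaces $L_{2,q}$, $1\le q<2$, do not
have the $\IR$ property.

Section~\ref{sec_prelim} fixes the notation and contains one lemma for each
theorem. The theorems are proved, independently of each other, in
Section~\ref{sec_main}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Symmetric spaces}\label{prel_symm}

We consider real measurable functions on $[0,1]$ with the Lebesgue measure
$m$. We write $\bbE x$ for the integral of $x$ and $\Law(x)$ for its
distribution. A Banach space $X$ of such functions is {\it symmetric} if the
conditions $x\in X$ and $m\{|y|>\tau\}\le m\{|x|>\tau\}$, $\tau>0$, imply that
$y\in X$ and $\|y\|_X\le\|x\|_X$. We normalize by $\|1\|_X=1$; then
$\|x\|_1\le\|x\|_X\le\|x\|_\infty$ \cite[Theorem II.4.1]{KPS}. Inclusions
between s.s.'s are continuous by the closed graph theorem. The {\it
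fundamental function} of $X$ is $\phi_X(t):=\|\chi_{[0,t]}\|_X$.

The {\it associated space} $X'$ is the s.s. with the norm
$\|y\|_{X'}:=\sup\{\bbE|xy|\colon\|x\|_X\le1\}$. Conditional expectations are
contractions in $X'$ \cite[Theorem II.4.9]{KPS}.

If $x\in X$ and $l\in\bbN$, then
\begin{equation}\label{dilation}
m\{|y|>\tau\}\le l\,m\{|x|>\tau\}\ \text{ for all }\tau>0
\quad\Longrightarrow\quad\|y\|_X\le l\|x\|_X.
\end{equation}
To see this, split the function $y(lt\bmod1)$, which is distributed as $y$,
into its restrictions to $l$ consecutive intervals of length $1/l$.

\subsection{Lattice properties}\label{prel_lattice}

An s.s. $X$ satisfies a {\it lower $2$-estimate} if
$(\sum\|x_k\|_X^2)^{1/2}\le C_X\|\sum x_k\|_X$ for all finite families of
pairwise disjoint $x_k\in X$. We recall two standard consequences of this
condition. First, for pairwise disjoint $y_k\in X'$ we have
\begin{equation}\label{upper}
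\Big\|\sum y_k\Big\|_{X'}\le C_X\Big(\sum\|y_k\|_{X'}^2\Big)^{1/2}.
\end{equation}
This follows from $\bbE|xy_k|\le\|x\chi_{\{y_k\ne0\}}\|_X\|y_k\|_{X'}$ and the
Cauchy--Schwarz inequality.

Second, $X^*=X'$. Indeed, let $x\in X$ and $E_i\downarrow\emptyset$. The
sequence $x\chi_{E_i}$ is Cauchy in $X$, because $x$ cannot have infinitely
many disjoint pieces with norms bounded away from zero. It tends to zero in
$L_1$, and hence in $X$. Thus the norm of $X$ is absolutely continuous, and
the Radon--Nikodym theorem gives $X^*=X'$ (see \cite[\S1.b]{LT}).

\subsection{The Kruglov property and comparison of distributions}

Let $\pi(u)$ be the sum of $\nu$ independent copies of a function $u$, where
$\nu$ is a Poisson variable of mean one, independent of these copies. In other
words,
\begin{equation}\label{poisson}
\Law(\pi(u))=\frac1e\sum_{r=0}^\infty\frac{\Law(u)^{*r}}{r!},
\end{equation}
where $*$ denotes convolution and the zeroth power is the unit mass
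$\delta_0$. An s.s. $Y$ has the {\it Kruglov property} if $\pi(u)\in Y$ for
every $u\in Y$. As is well known, there is then $\kappa\ge1$ such that
\begin{equation}\label{kruglov}
\|\pi(u)\|_Y\le\kappa\|u\|_Y,\qquad 0\le u\in Y.
\end{equation}
Otherwise we could take $u_i\ge0$ with $\|u_i\|_Y\le2^{-i}$ and
$\|\pi(u_i)\|_Y\ge i$, and $u=\sum u_i\in Y$ would satisfy
$\|\pi(u)\|_Y\ge i$ for all $i$.

The following lemma is the key step in the proof of Theorem~\ref{th_rigid}.

\begin{lemma}\label{lem_tail}
Let $\xi_1,\dots,\xi_N$ be independent mean zero functions with
$\sum\bbE\xi_k^2\le1$. Let a function $u\ge1$ satisfy
$m\{u>\tau\}=\sum m\{|\xi_k|>\tau\}$ for $\tau\ge1$. Then
$$
m\Big\{\Big|\sum_{k=1}^N\xi_k\Big|>5\tau\Big\}\le4e\,m\{\pi(u)>\tau\},
\qquad\tau>0.
$$
\end{lemma}

\begin{proof}
We have $\sum\xi_k\le S+T$, where
$$
S:=\sum_{k=1}^N\min\{\xi_k,1\},\qquad
T:=\sum_{k=1}^N|\xi_k|\chi_{\{|\xi_k|>1\}}.
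$$
The hypotheses also hold for the functions $-\xi_k$. It is therefore enough to
bound each of the numbers $m\{T>\tau\}$ and $m\{S>4\tau\}$ by
$e\,m\{\pi(u)>\tau\}$.

Let $\mu_k$ be the restriction of $\Law(|\xi_k|)$ to $(1,\infty)$. Then
$\sum\mu_k\le\Law(u)$, and the law of the $k$th term of $T$ is at most
$\delta_0+\mu_k$. Expanding the product and using~\eqref{poisson}, we get the
following inequalities between measures:
$$
\Law(T)\le(\delta_0+\mu_1)*\dots*(\delta_0+\mu_N)
\le\sum_{r=0}^\infty\frac{(\sum_k\mu_k)^{*r}}{r!}\le e\Law(\pi(u)).
$$
This is the required bound for $T$.

Now put $r:=\lfloor\tau\rfloor+1$. For $y\le1$ we have
$r^y\le1+y\ln r+ry^2$: use the exponential series if $y\ge0$, and the bound
$e^z\le1+z+z^2/2$, $z\le0$, if $y<0$. Since $\bbE\min\{\xi_k,1\}\le0$, it
follows that
$$
\bbE r^S\le\prod_{k=1}^N(1+r\,\bbE\xi_k^2)\le e^r.
$$
If $\tau\ge1$, then $2\le r\le2\tau$, and Markov's inequality gives
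$$
m\{S>4\tau\}\le m\{S>2r\}\le e^rr^{-2r}\le1/r!.
$$
(The last step reads $e^2\le8$ for $r=2$. For $r\ge3$, both $e^r$ and $r!$ are
at most $r^r$.) If $\tau<1$, the bound $m\{S>4\tau\}\le1/r!=1$ is trivial.
Finally, $\pi(u)\ge\nu$ because $u\ge1$, and so
$1/r!=e\,m\{\nu=r\}\le e\,m\{\pi(u)>\tau\}$.
\end{proof}

The ingredients of this proof are classical. Separating large values from
small ones is customary in this subject~\cite{JS,Brav}, and the bound for $S$
is the usual exponential moment argument, as in~\cite{Ben}. Bounds like the
one for $\Law(T)$ are familiar from Poisson approximation, and a related
domination for two-valued summands occurs in the proof of
\cite[Theorem 1]{AS10}. Other probabilistic comparisons of independent and
disjoint sums can be found in~\cite{AT}.

\subsection{Widths}

This subsection is needed only for Theorem~\ref{th_nec}. Let $B_2^N$ be the
Euclidean unit ball of $\bbR^N$. By B.~S.~Kashin's theorem~\cite{Kash}, for
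each $\gamma\in(0,1)$ there is $C(\gamma)$ such that
\begin{equation}\label{kashin}
d_{\gamma N}(B_2^N,\ell_\infty^N)<C(\gamma)N^{-1/2},\qquad N\in\bbN.
\end{equation}
In~\cite{AM} this estimate is applied pointwise to a special three-valued
system. The same idea works for any system.

\begin{lemma}\label{lem_square}
For arbitrary elements $f_1,\dots,f_N$ of an s.s. $X$,
$$
d_{\gamma N}(\{f_1,\dots,f_N\},X)\le C(\gamma)\|F\|_X,
\quad\text{where }F:=\Big(\frac1N\sum_{k=1}^Nf_k^2\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Take a subspace $W\subset\bbR^N$, $\dim W\le\gamma N$, which provides the
strict inequality~\eqref{kashin}, and a dense sequence in $W$ that begins with
$0$. Let $(v_1(t),\dots,v_N(t))$ be the first term of this sequence for which
$\max_k|f_k(t)-v_k(t)|\le C(\gamma)F(t)$. The functions $v_k$ are measurable,
and $\|f_k-v_k\|_X\le C(\gamma)\|F\|_X$. Their span has dimension at most
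$\dim W$, since $\sum a_kv_k=0$ for all $a\in W^\perp$.
\end{proof}

\section{Main results}\label{sec_main}

\subsection{Spaces with the (IR) property}

\begin{proof}[Proof of Theorem~\ref{th_rigid}]
Let $D\ge1$ be the norm of the inclusion $L_2\subset X$, so that
$\|y\|_2\le D\|y\|_{X'}$ for $y\in X'$. Let $\kappa$ be the constant
in~\eqref{kruglov} for $Y=X'$.

We use the biorthogonal system of~\cite{AM}. Since $X^*=X'$, there are $y_k$
with $\|y_k\|_{X'}\le1$ and $\bbE f_ky_k=1$. Put
$g_k:=\bbE(y_k\,|\,f_k)-\bbE y_k$. Each $g_k$ is a mean zero function of
$f_k$. Hence the $g_k$ are independent, $\|g_k\|_{X'}\le2$, and
$\bbE f_jg_k=\delta_{jk}$.

Let $\sum a_k^2=1$ and $\xi_k:=a_kg_k/(2D)$. Then
$$
\sum m\{|\xi_k|>1\}\le\sum\bbE\xi_k^2\le D^2\sum\|\xi_k\|_{X'}^2\le1.
$$
Consequently, the functions $|\xi_k|\chi_{\{|\xi_k|>1\}}$ have pairwise
disjoint copies $u_k$ on $[0,1]$. The function $u:=\max\{1,\sum u_k\}$
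satisfies the hypothesis of Lemma~\ref{lem_tail}, and
$\|u\|_{X'}\le1+C_X/D$ by~\eqref{upper}. As $4e<11$, the lemma together
with~\eqref{dilation} and~\eqref{kruglov} yields
$$
\Big\|\sum_{k=1}^Na_kg_k\Big\|_{X'}\le2D\cdot55\,\|\pi(u)\|_{X'}
\le110\kappa(D+C_X)=:B.
$$

Thus the operator $A\colon X\to\ell_2^N$, $Ax:=(\bbE xg_k)_{k=1}^N$, has norm
at most $B$, and it maps $f_k$ to the $k$th unit vector $e_k$. If $P$ is the
orthogonal projection onto $(AV)^\perp$, then
$$
B^2\sum_{k=1}^N\rho(f_k,V)_X^2\ge\sum_{k=1}^N\|Pe_k\|_{\ell_2^N}^2
=\operatorname{tr}P\ge N-n.
$$
This proves~\eqref{rigid}, and $\IR$ follows with $\gamma=1/(2B)$.
\end{proof}

\subsection{Spaces without the (IR) property}

\begin{proof}[Proof of Theorem~\ref{th_nec}]
Let $\gamma$ be the constant in the definition of $\IR$, and put
$D:=C(\gamma)/\gamma$. By Lemma~\ref{lem_square} and homogeneity, all
independent mean zero $f_k\in X$ satisfy
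\begin{equation}\label{square}
\min_{k\le N}\|f_k\|_X\le
D\Big\|\Big(\frac1N\sum_{k=1}^Nf_k^2\Big)^{1/2}\Big\|_X.
\end{equation}

Since $\|x\|_X\ge\phi_X(0+)\|x\|_\infty$ and $X\ne L_\infty$, we have
$\phi_X(0+)=0$. Therefore a uniformly bounded sequence that converges in
measure also converges in $X$. Given $x\in L_\infty$, take independent
symmetrically distributed $f_1,f_2,\dots$ with $\Law(|f_k|)=\Law(|x|)$. By the
law of large numbers, the right-hand side of~\eqref{square} tends to
$D\|x\|_2$ as $N\to\infty$. Hence $\|x\|_X\le D\|x\|_2$. By the completeness
of $X$, this inequality extends to all $x\in L_2$.

Next, let $x_1,\dots,x_N\in X$ be pairwise disjoint and $x:=\sum x_k$. Take
independent symmetrically distributed $f_k$ with $\Law(|f_k|)=\Law(|x_k|)$. At
each point, every term $f_k^2$ is at most $|f_k|\max_j|f_j|$. Treating one
largest term separately, we obtain
$$
\Big(\sum_{k=1}^Nf_k^2\Big)^{1/2}\le M+R,\qquad
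M:=\max_k|f_k|,\quad R:=\Big(\sum_{j<k}|f_jf_k|\Big)^{1/2}.
$$
Here $m\{M>\tau\}\le\sum m\{|x_k|>\tau\}=m\{|x|>\tau\}$, so
$\|M\|_X\le\|x\|_X$. By independence,
$\|R\|_2\le\sum\|f_k\|_1=\|x\|_1$, so $\|R\|_X\le D\|x\|_X$. Now
\eqref{square} gives~\eqref{equal} with $c=1/(D+D^2)$.
\end{proof}

Recall that $\ell_q$ is {\it roughly lattice finitely representable} in $X$
if, for every $N$, some pairwise disjoint $x_1,\dots,x_N\in X$ are equivalent
to the unit vector basis of $\ell_q^N$ with constants independent of $N$.

\begin{cor}\label{cor_neg}
An s.s. $X\ne L_\infty$ fails to have the $\IR$ property in each of the
following cases:
\begin{itemize}
\item[(i)] $\varlimsup_{t\to0+}\phi_X(t)t^{-1/2}=\infty$;
\item[(ii)] $\ell_q$ is roughly lattice finitely representable in $X$ for some
$q\in(2,\infty]$;
\item[(iii)] $X$ is the Lorentz space $L_{2,q}$ with $1\le q<2$.
\end{itemize}
\end{cor}

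\begin{proof}
The inclusion $L_2\subset X$ implies $\phi_X(t)\le Dt^{1/2}$, so it fails in
case~(i). It also fails in case~(iii), where $X$ is a proper subset of $L_2$.
In case~(ii), inequality~\eqref{equal} would give $N^{1/2}=O(N^{1/q})$.
\end{proof}

Case (i) is \cite[Theorem 2]{AM}. Case (ii) is \cite[Theorem 3]{AM} with the
Kruglov property of $X$ weakened to $X\ne L_\infty$; note that
$\pi(1)=\nu\notin L_\infty$. Case~(iii) answers \cite[Problem 3.14]{AM}. The
next statement answers \cite[Problem 3.11]{AM}.

\begin{cor}
Both $X$ and $X'$ have the $\IR$ property if and only if $X$ is $L_1$, $L_2$
or $L_\infty$, up to an equivalent norm.
\end{cor}

\begin{proof}
Sufficiency follows from the result on $L_p$ quoted in the Introduction.
Conversely, let $X,X'\in\IR$. If neither space is $L_\infty$, then both contain
$L_2$ by Theorem~\ref{th_nec}. The inclusion $L_2\subset X'$ gives
$X\subset L_2$ by duality, so $X=L_2$. If $X'=L_\infty$, the identity
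$\phi_X(t)\phi_{X'}(t)=t$ \cite[\S II.4]{KPS} shows that $\phi_X(t)\le Ct$.
Then $\|x\|_X\le C\|x\|_1$ for all simple functions $x$, and $X=L_1$.
\end{proof}

By Theorem~\ref{th_nec}, for $X\ne L_\infty$ the inclusion $X\supset L_2$ in
Theorem~\ref{th_rigid} is necessary, and so is the lower $2$-estimate for
functions of equal norm. The Kruglov property of $X'$ is not necessary, as the
example $X=L_1$ shows. We do not know whether it can simply be omitted.

\begin{probl}
Does every s.s. $X\supset L_2$ with a lower $2$-estimate have the $\IR$
property?
\end{probl}

\begin{thebibliography}{99}

\bibitem{A24} S.~V.~Astashkin, \emph{Sequences of independent functions and
structure of rearrangement invariant spaces}, Russian Math. Surveys
\textbf{79} (2024), 375--457.

\bibitem{AM} S.~V.~Astashkin, Yu.~V.~Malykhin, \emph{Rigidity of sets of
independent functions in symmetric spaces}, arXiv:2607.06530 (2026).

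\bibitem{AS08} S.~V.~Astashkin, F.~A.~Sukochev, \emph{Series of independent
mean zero random variables in rearrangement invariant spaces with the Kruglov
property}, J. Math. Sci. (N.Y.) \textbf{148} (2008), 795--809.

\bibitem{AS10} S.~V.~Astashkin, F.~A.~Sukochev, \emph{Best constants in
Rosenthal-type inequalities and the Kruglov operator}, Ann. Probab.
\textbf{38} (2010), 1986--2008.

\bibitem{ASZ} S.~V.~Astashkin, F.~A.~Sukochev, D.~Zanin,
\emph{Disjointification inequalities in symmetric quasi-Banach spaces and
their applications}, Pacific J. Math. \textbf{270} (2014), 257--285.

\bibitem{AT} S.~V.~Astashkin, K.~E.~Tikhomirov, \emph{A probabilistic version
of Rosenthal's inequality}, Proc. Amer. Math. Soc. \textbf{141} (2013),
3539--3547.

\bibitem{Ben} G.~Bennett, \emph{Probability inequalities for the sum of
independent random variables}, J. Amer. Statist. Assoc. \textbf{57} (1962),
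33--45.

\bibitem{Brav} M.~Sh.~Braverman, \emph{Independent Random Variables and
Rearrangement Invariant Spaces}, Cambridge Univ. Press, 1994.

\bibitem{JS} W.~B.~Johnson, G.~Schechtman, \emph{Sums of independent random
variables in rearrangement invariant function spaces}, Ann. Probab.
\textbf{17} (1989), 789--808.

\bibitem{Kash} B.~S.~Kashin, \emph{Diameters of some finite-dimensional sets
and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41}
(1977), 334--351.

\bibitem{KPS} S.~G.~Krein, Yu.~I.~Petunin, E.~M.~Semenov, \emph{Interpolation
of Linear Operators}, Amer. Math. Soc., 1982.

\bibitem{LT} J.~Lindenstrauss, L.~Tzafriri, \emph{Classical Banach Spaces II.
Function Spaces}, Springer, 1979.

\bibitem{M24} Yu.~V.~Malykhin, \emph{Widths and rigidity}, arXiv:2205.03453.

\bibitem{MR} Yu.~V.~Malykhin, K.~S.~Ryutin, \emph{Widths and rigidity of
unconditional sets and random vectors}, arXiv:2404.10098.

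\bibitem{Pr} Yu.~V.~Prokhorov, \emph{Strong stability of sums and infinitely
divisible distributions}, Theory Probab. Appl. \textbf{3} (1958), 141--153.

\end{thebibliography}
\end{document}
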